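\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\bs}{\backslash}
\newcommand{\wP}{\widetilde{P}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
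\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Affine Extensions with Given Resolvent]
{Dirichlet Series Associated to Affine Extensions with Given Resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finite Galois module over a number field $k$, tamely ramified at
the primes dividing $|M|$. We compute explicitly, including all wild Euler
factors, the Dirichlet series counting the extensions of $k$ of degree $|M|$
with resolvent $M$. The case $k=\Q$, $|M|=3$ is the formula of Cohen and Thorne
for cubic fields. For $M$ of prime exponent the wild factors depend only on the
ramification and splitting of certain mirror extensions, and we show that this
is false without the tameness hypothesis.

As an application, we prove that for $|M|>2$ the imaginary axis is a natural
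boundary of the series, and that the error in counting cubic fields of
discriminant $Df^2$ with $f\le X$ is not $O(X^{\theta})$ for any $\theta<1/4$.
\end{abstract}

\maketitle

\section{Introduction}
One way to count number fields with solvable Galois group is to fix a resolvent
and to count the fields which belong to it. The basic example is the series
\[
\Phi_D(s)=\frac12+\sum_{\Disc(L)=Df^2}\frac1{f^s},
\]
where $D$ is a fundamental discriminant and $L$ runs over cubic fields.
Starting from work of Cohen and Morra \cite{CM}, Cohen and Thorne
\cite[Theorem 2.5]{CT} wrote $\Phi_D(s)$ as a finite sum of Euler products: a
principal one, and one for every cubic field $E$ of discriminant $-D/3$, $-3D$
or $-27D$. The factor at $p\ne3$ records the splitting of $p$ in $E$, and the
factor at $3$ is given by a table.

The same authors obtained such formulas for quartic fields over $\Q$ \cite{CT4}
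and for dihedral extensions of odd prime degree \cite{CTl}. Cyclic extensions
of prime degree had been treated by Cohen, Diaz y Diaz and Olivier \cite{CDO},
and splitting conditions were added to the cubic formula by Shankar and Thorne
\cite{ST}.

In all these cases the Galois group is an \emph{affine} group $M\rtimes H$,
acting on a finite abelian group $M$, and the resolvent is the structure of $M$
as a Galois module. Alberts \cite{Al1} and Alberts and O'Dorney \cite{AO},
extending Wright's work \cite{Wr} on abelian extensions, proved that the series
is a finite sum of Euler products for every $M$, and Alberts \cite{Al2}
evaluated the factors at almost all primes. This is enough to prove asymptotic
formulas. However, it leaves the factors at the primes dividing $|M|$ as
unevaluated character sums, and these factors account for much of the work in
\cite{CDO, CM, CT, CT4, CTl}.

We evaluate them here (Theorem \ref{thm_main}), over every number field and for
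every finite module $M$ which is tamely ramified at the primes dividing $|M|$.
The extensions being counted may have arbitrary wild ramification. The
hypothesis holds automatically if $|H|$ is prime to $|M|$. Thus no restriction
on the resolvent is needed for solvable extensions of prime degree, for
Frobenius groups with abelian kernel, or for abelian extensions. When $M$ has
prime exponent, as it does for every primitive solvable extension, the wild
factors can be read off from the decomposition and ramification groups of the
auxiliary fields $E$ (Theorem \ref{thm_prime}), just as in \cite{CT}.

One would like the last statement to hold with no hypothesis on the resolvent.
It does not: Proposition \ref{prop_counter} gives a local counterexample in
degree $9$. For wildly ramified resolvents we obtain only a formula in terms of
indices of unit groups (Proposition \ref{prop_wild}), and we do not evaluate
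these indices.

\subsection{An application}
We use the formula to determine how far the series can be continued. For every
$M$ with $|M|>2$, tame or not, it is meromorphic for $\Re(s)>0$ and in no
larger domain (Theorem \ref{thm_boundary}). For the series $\Phi_D$ we also
show that the error term in the associated counting function is not
$O(X^\theta)$ for any $\theta<1/4$, whatever secondary terms are subtracted
(Theorem \ref{thm_omega}). Under the generalized Riemann hypothesis (GRH), the
exponent $1/4$ is exact in mean square.

\medskip\noindent
{\bf Outline of the paper.}
Section \ref{sec_results} contains the notation and the statements. In Section
\ref{sec_prelim} we recall the Poisson formula of \cite{AO} and describe the
principal units of a tame extension of local fields as a filtered Galois
module. Section \ref{sec_proof} proves the formula and discusses wild
resolvents. In Section \ref{sec_examples} we recover the table of \cite{CT} and
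compute some others, and in Section \ref{sec_analytic} we prove the analytic
results.

\section{Statement of Results}\label{sec_results}
Throughout, $k$ is a number field and $M\ne0$ is a finite abelian group with a
continuous action of the absolute Galois group $G_k$. We write $k(M)$ for the
field cut out by this action and $H=\Gal(k(M)/k)$.

\begin{definition}\hfill
\begin{enumerate}
\item For $c\in H^1(k,M)$, let $X_c$ be the set $M$ with the action
$x\mapsto\sigma x+c(\sigma)$ of $G_k$, and let $L_c$ be the corresponding
\'etale algebra of degree $|M|$. We write
$\Disc(L_c/k)=\Disc(L_0/k)\,\gd(c)$ and
\[
\Phi_M(s)=\sum_{c\in H^1(k,M)}\N(\gd(c))^{-s}.
\]
\item We call $M$ \emph{tame} if $k(M)/k$ is at most tamely ramified at every
prime dividing $|M|$.
\item The \emph{mirror} of $M$ is $M^*=\Hom(M,\overline{k}^\times)$. A class
$b\in H^1(k,M^*)$ gives in the same way a Galois set $X_b$ and an algebra
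$E_b$. We let $E_{b,d}$ be the subalgebra corresponding to $X_b/dM^*$.
\item For an \'etale algebra $E$ we let $n_v(E)$ be the number of $k$-algebra
homomorphisms $E\to k_v$, and $\omega_E(v)=n_v(E)-1$.
\end{enumerate}
\end{definition}

\begin{remarks}\hfill
\begin{enumerate}
\item Suppose that $M$ is irreducible and $H$ is solvable. Then $H^1(H,M)=0$:
if $H\neq1$, a minimal normal subgroup has order prime to $|M|$ and fixes no
nonzero vector. Hence for $c\neq0$ the algebra $L_c$ is a field with Galois
group $M\rtimes H$. An isomorphism $X_c\to X_{c'}$ normalizes the translations
and so is affine; therefore each field comes from exactly $|\Aut_H(M)|$
classes. By a theorem of Galois, every primitive solvable extension arises in
this way.
\item If $k=\Q$ and $G_\Q$ acts on $M=\F_3$ by the quadratic character of
discriminant $D$, then $\Phi_M(s)=2\Phi_D(2s)$.
\end{enumerate}
\end{remarks}

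We now fix a finite place $v$, with residue field $\F_q$ of characteristic $p$.
Write $F=k_v$, and let $I\subset G_F$ be the inertia group. A class is
\emph{unramified} if it is trivial on $I$. Decompose $M=M_p\oplus M'$, where
$M_p$ is the $p$-part, and write local classes accordingly as $c=(c_p,c')$ and
$b=(b_p,b')$. Put
\[
Y=H^1(F,M')/H^1_\ur(F,M')=H^1(I,M')^{\Fr}.
\]
Local duality identifies $Y$ with the character group of
$H^1_\ur(F,M'^*)=(M'^*)^I/(\Fr-1)$. For $y\in Y$, let $X_y$ be $M'$ with the
action of $I$ twisted by $y$.

\begin{definition}\label{def_local}
Suppose that $p$ divides $|M|$ and that $M$ is tame.
\begin{enumerate}
\item Let $K=F(M,\mu_p)$, a tame extension of $F$. Let $\Gamma$ be its Galois
group, $t$ its ramification index, $\kappa$ its residue field, $\pi$ a
uniformizer, and $U^i$ its higher unit groups. Put
\[
e=v_K(p),\qquad e^*=\frac{pe}{p-1},\qquad T=\{0<i<e^*:\ p\nmid i\},
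\qquad\varrho(i)=\min(pi,i+e).
\]
\item Let $\vartheta:I\to\kappa^\times$ be the character
$\sigma\mapsto\sigma\pi/\pi$. For a $\Gamma$-submodule $Q$ of $M_p$, let
$m_i(Q)$ be the total multiplicity of $\vartheta^i$ in the modules
$S\otimes_{\F_p}\kappa$, where $S$ runs over the composition factors of $Q$.
\item Let $\Lambda$ be the block of $\Z_p[\Gamma]$ to which $\mu_p$ belongs.
The module $U^1$ has a presentation with generators of levels
$i\in T\cup\{e^*\}$ and a single relation (Proposition \ref{prop_units}). Let
$J_i\subset\Lambda$ be the ideal generated by the coefficients of level $i$ in
this relation.
\item Write $\widehat{M}=\Hom(M,\Q/\Z)$, and let
\[
\nu:K^\times\otimes\widehat{M}_p=H^1(K,M_p^*)\longrightarrow H^1(F,M_p^*)
\]
be the Kummer isomorphism followed by corestriction.
\end{enumerate}
\end{definition}

\begin{definition}\label{def_flag}
Let $p^j$ be the exponent of $M_p$ and $r=e^*+(j-1)e$. A \emph{flag} is a chain
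$P=(P_1\supset P_2\supset\cdots)$ of $\Gamma$-submodules of $M_p$ with $P_i=0$
for $i>r$. For flags $P$ and $N$ we make the following definitions.
\begin{enumerate}
\item With $\wP_i=\{x\in M_p:\ p^ax\in P_{\varrho^a(i)}\text{ for all }a\ge0\}$,
\[
h(P)=\frac{|\Lambda\wP_{e^*}|}{\big|\sum_{i\in T\cup\{e^*\}}J_i\wP_i\big|}
\prod_{i\in T}q^{m_i(\wP_i)}.
\]
\item For $y\in Y$, and with $|I\bs X|$ the number of orbits of $I$ on $X$,
\[
\delta(y,N)=|I\bs M|-\big|I\bs(X_y\times M_p/N_1)\big|
+\frac1t\sum_{i=1}^r\big(|M|-|M/N_i|\big).
\]
\item If $N_i\supset P_i\supset N_{i+1}$ for all $i$ then
$\mu(P,N)=\prod_i\mu(P_i,N_i)$, where $\mu$ is the M\"obius function of the
lattice of submodules. Otherwise $\mu(P,N)=0$.
\item $P$ is \emph{adapted} to $b$ if
$b_p\in\sum_{i\geq1}\nu(U^i\otimes P_i^\perp)$, where
$P_i^\perp\subset\widehat M_p$ is the annihilator of $P_i$.
\end{enumerate}
\end{definition}

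Finally, let $\LL(M)$ be the finite set of $b\in H^1(k,M^*)$ which are trivial
at the infinite places, and such that at every finite place $b'$ is unramified
and (if $p$ divides $|M|$) $b_p\in\nu(U^1\otimes\widehat M_p)$. Put
\[
c_M=\frac{|H^0(k,M^*)|}{|H^0(k,M)|}
\prod_{v\mid\infty}\frac{|H^0(k_v,M)|}{|H^1(k_v,M)|}.
\]

\begin{theorem}\label{thm_main}
Let $M$ be tame. For $\Re(s)>1$ we have
\begin{equation}\label{eqn_main}
c_M\Phi_M(s)=\sum_{b\in\LL(M)}\ \prod_{v\nmid\infty}Z_v(b,s),
\end{equation}
with the following Euler factors. If $v$ divides $|M|$, then
\begin{equation}\label{eqn_wild}
Z_v(b,s)=\sum_{P\text{ adapted to }b}h(P)\sum_N\mu(P,N)
\sum_{y\in Y}y(b')\,q^{-\delta(y,N)s}.
\end{equation}
If $v$ does not divide $|M|$, then
\begin{equation}\label{eqn_tame}
Z_v(b,s)=\sum_{y\in Y}y(b')\,q^{-(|I\bs M|-|I\bs X_y|)s}.
\end{equation}
If in addition the ramification index of $v$ in $k(M)$ is prime to $|M|$, and
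$n$ is the exponent of $M$, then
\begin{equation}\label{eqn_good}
Z_v(b,s)=\sum_{d\mid n}\Big(\sum_{d'\mid d}\mu(d/d')\,n_v(E_{b,d'})\Big)
q^{-|I\bs M|(1-1/d)s}.
\end{equation}
\end{theorem}

For $M$ of prime exponent $\ell$, the right side of \eqref{eqn_good} is
$1+\omega_{E_b}(v)q^{-|I\bs M|(1-1/\ell)s}$. The wild factors simplify as
follows.

\begin{theorem}\label{thm_prime}
Let $M$ be tame of prime exponent $\ell$, and let $v\mid\ell$. Then $Y=0$,
$r=e^*$, and
\[
h(P)=|\Hom_\Gamma(\mu_\ell,P_{e^*})|\prod_{i\in T}q^{m_i(P_i)}.
\]
For $i\geq1$, let $R_i\subset M^*$ be the group of translations by which the
upper ramification group $G_F^{i/t}$ acts on $X_b$. The condition at $v$ in the
definition of $\LL(M)$ is that $R_{e^*}=0$. If it holds, then $P$ is adapted to
$b$ if and only if
\begin{enumerate}
\item $R_{e^*-i}$ annihilates $P_i$ for $0<i<e^*$, and
\item $G_F$ has a fixed point on the quotient of $X_b$ by the annihilator of
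$P_{e^*}$ in $M^*$.
\end{enumerate}
\end{theorem}

\begin{remarks}\hfill
\begin{enumerate}
\item The value $\mu(P_i,N_i)$ is zero unless $N_i/P_i$ is semisimple. If
$N_i/P_i\simeq\bigoplus S^{n_S}$ with distinct simple $S$, it is
$\prod_S(-1)^{n_S}|\End_\Gamma S|^{n_S(n_S-1)/2}$.
\item The fraction in Definition \ref{def_flag}(1) equals $1$ unless $\mu_p$ is
a composition factor of $M_p$. If $p$ divides neither $|\Gamma|$ nor $e$, for
instance if $k=\Q$ and $|H|$ is prime to $|M|$, it equals
$|\Lambda\wP_{e^*}|/|p\Lambda\wP_{e/(p-1)}|$; see the end of Section
\ref{sec_prelim}.
\item The proof of \eqref{eqn_wild} uses nothing about the weight
$q^{-\delta(y,N)s}$ except that it is a function of $y$ and $N$. In particular
it applies to a submodule of $M$, with discriminants computed in $M$. If $|H|$
is prime to $|M|$ then $H^1(k,M)=\Hom_H(G_{k(M)},M)$, so M\"obius inversion
over submodules isolates the fields with Galois group $M\rtimes H$.
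\end{enumerate}
\end{remarks}

Our analytic results are the following.

\begin{theorem}\label{thm_boundary}
Let $M$ be any finite $G_k$-module with $|M|>2$. Then $\Phi_M(s)$ is
meromorphic for $\Re(s)>0$, and has no meromorphic continuation across any
point of the line $\Re(s)=0$.
\end{theorem}

\begin{theorem}\label{thm_omega}
Let $N_D(X)$ be the number of cubic fields of discriminant $Df^2$ with
$f\le X$, and let $Q(X)$ be any finite linear combination of functions
$X^a(\log X)^m$ with $m\in\Z_{\geq0}$. Then
\begin{equation}\label{eqn_ms}
\int_1^\infty|N_D(X)-Q(X)|^2\,\frac{dX}{X^{1+2\theta}}
\end{equation}
diverges for every $\theta<1/4$. Under GRH it converges for every $\theta>1/4$,
if $Q(X)$ is the sum of the residues of $\Phi_D(s)X^s/s$ at $s=1$ and $s=1/3$.
\end{theorem}

\section{Preliminaries}\label{sec_prelim}
We use local class field theory and local Tate duality freely; see \cite{NSW,
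Se}. The Tate pairing is written $\langle c,b\rangle$ and takes values in
$\mathbb{C}^\times$. Recall that $|H^1_\ur(F,M)|=|H^0(F,M)|$, and that
$H^1_\ur(F,M')$ and $H^1_\ur(F,M'^*)$ are exact annihilators of each other.

The discriminant of $L_c$ is the Artin conductor of the permutation
representation on $X_c$. Hence
\begin{equation}\label{eqn_disc}
v(\gd(c))=|I\bs M|-|I\bs X_c|
+\int_0^\infty\big(|G_F^u\bs M|-|G_F^u\bs X_c|\big)\,du.
\end{equation}
This depends only on the restriction of $c$ to $I$. We put
\begin{equation}\label{eqn_W}
W_v(b,s)=\frac1{|H^0(F,M)|}\sum_{c\in H^1(F,M)}
\langle c,b\rangle\,q^{-v(\gd(c))s}.
\end{equation}

\begin{proposition}[Alberts and O'Dorney]\label{prop_poisson}
For any finite module $M$ and $\Re(s)>1$ we have
$c_M\Phi_M(s)=\sum_b\prod_{v\nmid\infty}W_v(b,s)$. The sum is over the finitely
many $b\in H^1(k,M^*)$ which are trivial at the infinite places and orthogonal
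to $H^1_\ur(k_v,M)$ at every finite place.
\end{proposition}

\begin{proof}
Let $w_v$ be functions on the groups $H^1(k_v,M)$, equal to the indicator
function of $H^1_\ur$ for almost all $v$, and put
$\widehat w_v(b)=|H^0(k_v,M)|^{-1}\sum_c\langle c,b\rangle w_v(c)$. By
\cite[Theorem 2.3]{AO},
\[
\sum_{c\in H^1(k,M)}\prod_vw_v(c)=\frac{|H^0(k,M)|}{|H^0(k,M^*)|}
\sum_{b\in H^1(k,M^*)}\prod_v\widehat w_v(b).
\]
Take $w_v=1$ at infinite places, $w_v(c)=q^{-v(\gd(c))s}$ if $q\le B$, and the
indicator function of $H^1_\ur$ if $q>B$. At each finite place $w_v$ is
invariant under translation by $H^1_\ur$, so only the stated $b$ contribute.
They are unramified outside $|M|$, hence finite in number. Since
$W_v(b,s)=1+O(q^{-\Re(s)})$ for almost all $v$, we may let $B\to\infty$, first
for real $s>1$ and then by dominated convergence.
\end{proof}

In the rest of this section we use the notation of Definition \ref{def_local}.
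Restricting a class $c\in H^1(F,M_p)$ to $G_K$ and applying the reciprocity map
gives a homomorphism $K^\times\to M_p$, again denoted by $c$.

\begin{lemma}\label{lem_hom}
This induces an isomorphism
$H^1(F,M_p)/H^1_\ur\simeq\Hom_\Gamma(U^1,M_p)$.
\end{lemma}

\begin{proof}
Since $G_F/I$ has cohomological dimension $1$, the quotient is
$H^1(I,M_p)^{G_F}$. The inertia group $I_K$ of $K$ has index prime to $p$ in
$I$, so this equals $\Hom(I_K,M_p)^{G_F}$. As $G_K/I_K$ is procyclic,
$[G_K,I_K]=[G_K,G_K]$. Thus the $G_K$-invariant homomorphisms are those which
factor through the image of $I_K$ in $G_K^{\mathrm{ab}}$. This image is the
unit group of $K$, whose pro-$p$ part is $U^1$.
\end{proof}

The next result is an equivariant form of the basis theorem of Hensel and
Hasse. Without the group action, such filtered presentations were studied and
applied to cyclic characters by Pagano \cite{Pa}. The structure of $U^1$ modulo
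$p$th powers is well known, and has been used to count local extensions by
Dalawat \cite{Da} and by Del Corso, Dvornicich and Monge \cite{DDM}. For
related counts in characteristic $p$ see \cite{Gu, KM}.

Write $\gr_i=U^i/U^{i+1}$ for $i\ge1$. A Sylow $p$-subgroup of $\Gamma$ acts
faithfully on $\kappa$ and semilinearly on the $\kappa$-line $\gr_i$. By
Hilbert's Theorem 90 and the normal basis theorem, $\gr_i$ is free over its
group ring, and so is a projective $\F_p[\Gamma]$-module. For $i\in T$, let
$\cF_i$ be the projective $\Z_p[\Gamma]$-module with $\cF_i/p\cF_i=\gr_i$, and
put $\cF_{e^*}=\Lambda$. The group $\Gamma$ has a normal $p$-complement with
cyclic quotient $C$. Hence $\Lambda\simeq\Z_p[C]$ is a commutative local ring,
and it is the projective cover of $\mu_p$.

\begin{proposition}\label{prop_units}
There is an exact sequence of $\Z_p[\Gamma]$-modules
\[
0\longrightarrow\Lambda\longrightarrow\bigoplus_{i\in T\cup\{e^*\}}\cF_i
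\longrightarrow U^1\longrightarrow0
\]
such that, for each $n\geq1$, the group $U^n$ is generated by the images of the
$p^a\cF_i$ with $\varrho^a(i)\ge n$. Moreover
\begin{equation}\label{eqn_modp}
U^1/(U^1)^p\simeq\bigoplus_{i\in T}\gr_i\ \oplus\ \mu_p,
\end{equation}
and if $\mu_p$ is given level $e^*$, the image of $U^n$ is the sum of the terms
of level at least $n$.
\end{proposition}

Write $(\xi_i)$ for the image of $1\in\Lambda$. Then $\xi_i$ lies in the free
$\Lambda$-module $\Lambda\cF_i$, and $J_i$ is by definition the ideal generated
by its coordinates.

\begin{proof}
The $p$th power map induces $\gr_i\to\gr_{\varrho(i)}$, which is bijective
unless $\varrho(i)=e^*$; see \cite[I.5--I.6]{FV}. In the exceptional case the
cokernel has order $p$, and it is generated by a unit whose $p$th root gives
the unramified extension of degree $p$. It is therefore
$H^1_\ur(K,\mu_p)\simeq\mu_p$.

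By projectivity there are maps $\cF_i\to U^i$ which lift the surjections onto
$\gr_i$ for $i\in T$, and onto this cokernel for $i=e^*$. Each positive integer
is uniquely of the form $\varrho^a(i)$ with $i\in T$. By induction, $\gr_n$ is
generated by the $p^a\cF_i$ with $\varrho^a(i)=n$ and $i\in T\cup\{e^*\}$. The
assertion on $U^n$ follows by completeness. The image of $U^{e^*}$ in
$U^1/(U^1)^p$ is $\mu_p$, so the right side of \eqref{eqn_modp} maps onto the
left. Since $|T|=e$, both sides have dimension $[K:\Q_p]+1$, which proves
\eqref{eqn_modp}.

It remains to identify the kernel $\mathcal R$ of $\bigoplus\cF_i\to U^1$. The
module $U^1$ is cohomologically trivial because every $\gr_i$ is. So
$\mathcal R$ is a cohomologically trivial lattice, and hence projective. We
have $\gr_{\varrho(i)}\simeq\gr_i$ for all $i$; in the exceptional case use
$1+x\mapsto1+px$. For large $n$ each orbit of $\varrho$ meets $[n,n+e)$ exactly
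once, so
\[
U^n/(U^n)^p=U^n/U^{n+e}\simeq\bigoplus_{i\in T}\gr_i .
\]
As $U^n$ is torsion-free, $U^n\simeq\bigoplus_{i\in T}\cF_i$. Since $U^n$ has
finite index in $U^1$, we get
$\mathcal R\otimes\Q_p\simeq\Lambda\otimes\Q_p$. Projective
$\Z_p[\Gamma]$-modules with the same character are isomorphic
\cite[\S16.1]{Se2}, so $\mathcal R\simeq\Lambda$.
\end{proof}

\begin{lemma}\label{lem_size}
For $i\in T$ and any submodule $Q\subset M_p$ we have
$|\Hom_\Gamma(\cF_i,Q)|=q^{m_i(Q)}$.
\end{lemma}

\begin{proof}
Both sides are multiplicative in exact sequences, so it suffices to treat a
simple module $Q$. The trace of $\kappa/\F_p$ identifies $\Hom(\gr_i,Q)$ with
$\Hom_\kappa(\gr_i,Q\otimes\kappa)$. Inertia acts on $\gr_i$ by $\vartheta^i$,
so its invariants in this space have dimension $m_i(Q)$ over $\kappa$. The
group $\Gal(\kappa/\F_q)$ acts semilinearly on them, and Galois descent gives
the result.
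\end{proof}

If $p$ divides neither $|\Gamma|$ nor $e$, then $i_0=e/(p-1)$ lies in $T$ and
$\mu_p$ is a direct summand of $\gr_{i_0}$. We may then map a basis vector
$\xi$ of $\Lambda\cF_{i_0}$ to a primitive $p$th root of unity. The relation is
$p\xi$, so $J_{i_0}=p\Lambda$ and the other $J_i$ vanish.

\section{Proof of Theorems \ref{thm_main} and \ref{thm_prime}}\label{sec_proof}
We must evaluate \eqref{eqn_W}. We will show that the discriminant depends on
$c_p$ only through the flag $(c_p(U^i))_i$. M\"obius inversion then reduces the
sum to sums over the subgroups
\[
\cH(P)=\{c\in H^1(F,M_p):\ c(U^i)\subset P_i\text{ for all }i\geq1\},
\]
so that we need only their orders and their annihilators.

\subsection{The Subgroups $\cH(P)$}

\begin{proposition}\label{prop_H}
We have $[\cH(P):H^1_\ur]=h(P)$. A class $b_p$ is orthogonal to $\cH(P)$ if and
only if $P$ is adapted to it.
\end{proposition}

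\begin{proof}
By Lemma \ref{lem_hom} and Proposition \ref{prop_units}, a class modulo
$H^1_\ur$ is a family of maps $c_i\in\Hom_\Gamma(\cF_i,M_p)$ with
$\sum c_i(\xi_i)=0$. It lies in $\cH(P)$ if and only if
$p^ac_i(\cF_i)\subset P_{\varrho^a(i)}$ for all $a$ and $i$, that is,
$c_i(\cF_i)\subset\wP_i$. So $\cH(P)/H^1_\ur$ is the kernel of
\[
\bigoplus_{i\in T\cup\{e^*\}}\Hom_\Gamma(\cF_i,\wP_i)\longrightarrow M_p,
\qquad(c_i)\longmapsto\sum_ic_i(\xi_i).
\]
The basis vectors of $\Lambda\cF_i$ can be sent to arbitrary elements of
$\Lambda\wP_i$, so the image is $\sum J_i\wP_i$. The source has order
$|\Lambda\wP_{e^*}|\prod_{i\in T}q^{m_i(\wP_i)}$ by Lemma \ref{lem_size}. This
proves the first assertion.

Restriction and corestriction are adjoint, so with a suitable normalization of
the reciprocity map
$\langle c,\nu(u\otimes\chi)\rangle=\exp(2\pi\sqrt{-1}\,\chi(c(u)))$. Thus
$\cH(P)$ is the annihilator of $\sum_i\nu(U^i\otimes P_i^\perp)$. The second
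assertion follows because the pairing is perfect.
\end{proof}

For prime exponent we can express the annihilator in terms of ramification. For
modules of prime order this duality of filtrations appears in O'Dorney's work
on reflection theorems \cite{OD}.

\begin{proof}[Proof of Theorem \ref{thm_prime}]
Here $p=\ell$. The formula for $h(P)$ follows from Proposition \ref{prop_H},
Lemmas \ref{lem_hom} and \ref{lem_size}, and \eqref{eqn_modp}. Since
$G_F^{i/t}=G_K^i$, we have $R_i=b(U^i)$.

For a submodule $Q$ and $0\le i\le e^*$, let $\cA_i(F,Q)\subset H^1(F,Q)$ and
$\cA_i(K,Q)\subset H^1(K,Q)$ consist of the classes vanishing on $U^{i+1}$.
Thus $\cA_0=H^1_\ur$ and $\cA_{e^*}=H^1$. Put $P_0=M$. By \eqref{eqn_modp},
$\cH(P)$ is the sum of the images of the $\cA_i(F,P_i)$ for $0\le i\le e^*$. We
test $b$ against each of them.

For $i=e^*$, orthogonality means that $b$ vanishes in $H^1(F,P_{e^*}^*)$, which
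is condition (2).

For $i<e^*$, we claim that corestriction maps $\cA_i(K,Q)$ onto $\cA_i(F,Q)$.
It is onto on unramified classes: the totally ramified part of $K/F$ has degree
prime to $p$, and for the unramified part we use that $G_F/I$ has cohomological
dimension $1$. Modulo unramified classes it is the trace map
$\Hom(V,Q)\to\Hom_\Gamma(V,Q)$, where $V=U^1/U^{i+1}(U^1)^p$. This is onto
because $V$ is projective by \eqref{eqn_modp}. The claim follows.

Orthogonality may therefore be tested over $K$, where $Q$ is a trivial module
and the pairing is a sum of Hilbert symbols. The images of $U^{i+1}$ and
$U^{e^*-i}$ in $K^\times/K^{\times p}$ are exact annihilators for this symbol,
by Hecke's formula for the conductor of a Kummer extension
\cite[Theorem 10.2.9]{Co}. Hence the annihilator of $\cA_i(K,Q)$ consists of
the classes in $H^1(K,Q^*)$ which vanish on $U^{e^*-i}$. For $i=0$ and $Q=M$
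this gives $R_{e^*}=0$, and for $0<i<e^*$ and $Q=P_i$ it gives condition (1).
\end{proof}

\subsection{Completion of the Proof}
Proposition \ref{prop_H} with $P=0$ shows that $\LL(M)$ is the set of classes
in Proposition \ref{prop_poisson}. It remains to prove that $W_v=Z_v$ for
$b\in\LL(M)$. Let $y$ be the image of $c'$ in $Y$, so that
$\langle c',b'\rangle=y(b')$.

Assume first that $v$ divides $|M|$. Put $N_i=c_p(U^i)$. This is a flag,
because $U^{r+1}$ consists of $p^j$th powers. For $u>0$ the group
$G_F^u=G_K^{tu}$ acts trivially on $X_{c'}$, and acts on $X_{c_p}$ through the
translations by $N_{\lceil tu\rceil}$. The integral in \eqref{eqn_disc} is
therefore $t^{-1}\sum_i(|M|-|M/N_i|)$. The quotient of $X_c$ by wild inertia is
$X_y\times X_{c_p}/N_1$. On the second factor $I$ acts through a group of order
prime to $p$. It thus has a fixed point there, and
$X_{c_p}/N_1\simeq M_p/N_1$ as $I$-sets. Hence
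\[
v(\gd(c))=\delta(y,N).
\]

Now fix a flag $N$ and let $c_p$ be arbitrary. By the definition of the
M\"obius function, the sum of $\mu(P_i,N_i)$ over the submodules $P_i$ with
$c_p(U^i)+N_{i+1}\subset P_i\subset N_i$ is $1$ if $c_p(U^i)+N_{i+1}=N_i$, and
$0$ otherwise. By descending induction, these equalities hold for all $i$ if
and only if $c_p(U^i)=N_i$ for all $i$. Multiplying over $i$, we find that the
indicator function of the classes with flag $N$ is
$\sum_P\mu(P,N)\mathbf 1_{\cH(P)}$. By Proposition \ref{prop_H},
\[
\frac1{|H^0(F,M_p)|}\sum_{c_p\in\cH(P)}\langle c_p,b_p\rangle=
\begin{cases}h(P)&\text{if $P$ is adapted to $b$,}\\0&\text{otherwise.}\end{cases}
\]
Summing over $N$ and $y$ gives \eqref{eqn_wild}.

Assume next that $v$ does not divide $|M|$. Every class is then trivial on wild
inertia, so the integral in \eqref{eqn_disc} vanishes and we obtain
\eqref{eqn_tame}.

Finally, suppose also that $I$ acts on $M$ through a group $\Delta$ of order
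prime to $|M|$. Then $M^I$ is a direct summand of $M$, and an element $y$ of
order $d$ is a homomorphism $I\to M^I$ with cyclic image of order $d$. The
group $I$ acts on $X_y$ through the full product $y(I)\times\Delta$, so
$|I\bs X_y|=|I\bs M|/d$. By orthogonality of characters, the sum of $y(b')$
over the $y$ killed by $d$ is the number of fixed points of
$x\mapsto\Fr(x)+b'(\Fr)$ on $(M^*)^I/d(M^*)^I$. This number is $n_v(E_{b,d})$,
and M\"obius inversion gives \eqref{eqn_good}. \qed

\subsection{Wildly Ramified Resolvents}
We now allow any finite module $M$. Let $\chi$ run over representatives of the
$G_F$-orbits of nonzero elements of $\widehat M$. Let $F_\chi$ be the field of
definition of $\chi$, and $f_\chi$ its residue degree over $F$. Then
$\chi\circ c$ restricts to a character of $G_{F_\chi}$; write $a(\chi\circ c)$
for its conductor exponent. The characters of $M$ span lines in the space of
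functions on $X_c$, and $G_F$ permutes these lines. The formula for the
conductor of an induced character therefore gives
\begin{equation}\label{eqn_cond}
v(\gd(c))=\sum_\chi f_\chi\,a(\chi\circ c).
\end{equation}
For a tuple $\mathbf n=(n_\chi)$ of nonnegative integers, let
$\cU_{\mathbf n}\subset H^1(F,M^*)$ be generated by the corestrictions of the
Kummer classes $u\otimes\chi$, where $u$ is a unit of $F_\chi$ of level at
least $n_\chi$.

\begin{proposition}\label{prop_wild}
For every finite module $M$ and $\Re(s)>0$,
\[
W_v(b,s)=\frac{\prod_\chi(1-q^{-f_\chi s})}{|H^0(F,M)|}
\sum_{\mathbf n:\ b\in\cU_{\mathbf n}}[H^1(F,M^*):\cU_{\mathbf n}]\,
q^{-s\sum f_\chi n_\chi}.
\]
\end{proposition}

\begin{proof}
As in Proposition \ref{prop_H}, the annihilator of $\cU_{\mathbf n}$ is the
group of $c$ with $a(\chi\circ c)\le n_\chi$ for all $\chi$. Insert
\eqref{eqn_cond} and the identity $x^a=(1-x)\sum_{n\ge a}x^n$ into
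\eqref{eqn_W}.
\end{proof}

Theorem \ref{thm_prime} has no analogue in this generality. The module in the
next proposition is the restriction of the natural module of
$\mathrm{SL}_2(\F_3)$ to a subgroup of order $3$, so the failure concerns a
primitive solvable group of degree $9$.

\begin{proposition}\label{prop_counter}
Let $F$ be the unramified quadratic extension of $\Q_3$. There are a
$G_F$-module $M\simeq\F_3^2$ and classes $b_1,b_2\in H^1(F,M^*)$, orthogonal to
$H^1_\ur(F,M)$, with the following properties.
\begin{enumerate}
\item The groups through which $G_F$ acts on $(M,\mu_3,X_{b_1})$ and on
$(M,\mu_3,X_{b_2})$ are isomorphic, compatibly with these actions and with the
ramification filtrations.
\item $W_v(b_1,s)\ne W_v(b_2,s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\alpha:G_F\to\F_3$ have conductor exponent $2$, let $F'$ be the field it
cuts out, and let $\sigma(x,y)=(x+\alpha(\sigma)y,y)$. The second projection
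$M\to\F_3$ dualizes to a map $\mu_3\to M^*$. Thus a unit $u$ of $F$ gives a
class $b_u\in H^1(F,M^*)$, and for a cocycle $c=(\gamma,\beta)$ we have
$\langle c,b_u\rangle=\exp(2\pi\sqrt{-1}\,\beta(u)/3)$. In particular $b_u$ is
orthogonal to the unramified classes. As $U_F^1/U_F^2$ has order $9$, there are
$u_1,u_2\in U^1_F\smallsetminus U_F^2$ with $\alpha(u_1)=0$ and
$\alpha(u_2)\ne0$. Put $b_i=b_{u_i}$.

In both cases the group in (1) is
$\Gal(F'(\mu_3,\sqrt[3]{u_i})/F)=C_3\times S_3$, acting by the same formulas.
Over $F(\mu_3)$ we have $e^*=3$ and $u_i$ has level $2$, so its Kummer
extension has break $1$; over $F$ this becomes the upper break $1/2$. The break
of $F'/F$ is $1$. Hence the $w$th upper ramification group is the whole group
for $w=0$, is $C_3\times A_3$ for $0<w\le1/2$, is $C_3\times1$ for
$1/2<w\le1$, and is trivial for $w>1$. This proves (1).

By \eqref{eqn_cond}, $v(\gd(c))=2a(\beta)+2a(\gamma|_{G_{F'}})$. Neither
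exponent can be $1$, so the coefficient of $q^{-4s}$ in \eqref{eqn_W} comes
from the classes with exponents $(0,2)$ or $(2,0)$. Those of the first kind
pair trivially with every $b_u$. For those of the second kind,
$\gamma|_{G_{F'}}$ is unramified and so is invariant under conjugation by
$G_F$. Since
\[
\gamma(\sigma\tau\sigma^{-1})=\gamma(\tau)+\alpha(\sigma)\beta(\tau)
\qquad(\tau\in G_{F'}),
\]
we get $\beta|_{G_{F'}}=0$, that is, $\beta=\pm\alpha$. Such classes exist, for
example $(\alpha(\alpha-1)/2,\alpha)$, and they are permuted by $c\mapsto-c$.
They contribute a fixed positive multiple of $\cos(2\pi\alpha(u)/3)$, which
proves (2).
\end{proof}

\section{Numerical Examples}\label{sec_examples}
Suppose first that $M=\F_\ell$, with $G_k$ acting by any character $\chi$. This
covers all solvable extensions of degree $\ell$. Let $v\mid\ell$, and let $t_0$
be the order of $\chi|_I$. For $b\in\LL(M)$, put $j_b=e^*$ if $b$ is trivial at
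$v$; otherwise let $j_b$ be the largest $j<e^*$ with $R_{e^*-j}=0$. Put $a_j=0$
for $j>j_b$ and
\[
a_j=q^{\#\{i\in T:\ i\le j,\ \vartheta^i=\chi|_I\}}\qquad(0\leq j\le j_b),
\]
except that $a_{e^*}$ is multiplied by $\ell$ if $\chi$ agrees on $G_F$ with
the cyclotomic character $\cyc$. Theorems \ref{thm_main} and \ref{thm_prime}
give
\[
Z_v(b,s)=1+\sum_{j=1}^{e^*}(a_j-a_{j-1})\,q^{-(\ell-1)(j/t+1/t_0)s}.
\]

Take $k=\Q$ and $\ell$ odd. Then $t=\ell-1$, $e^*=\ell$ and
$\vartheta=\cyc|_I$. We have $c_M=\ell$ if $\chi=\cyc$ or if $\chi$ is even and
nontrivial, and $c_M=1$ otherwise. A wildly ramified $E_b$ whose last nonzero
group is $R_j$ has $v_\ell(\Disc E_b)=\ell-1+j$. So the nonzero elements of
$\LL(M)$ correspond, $\ell-1$ to one, to the fields $E$ of degree $\ell$ with
resolvent $\cyc\cdot\chi^{-1}$ in which no prime other than $\ell$ is totally
ramified and $\ell^{2\ell-1}\nmid\Disc(E)$. The factor at $p\ne\ell$ is
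$1+\omega_E(p)p^{-(\ell-1)s}$.

Write $\chi=\cyc^a$ on inertia at $\ell$, with $1\le a\le\ell-1$, and put
$m=a+\gcd(a,\ell-1)$ and $x=\ell^{-s}$. In the wild case $j=\ell-a$, and the
factor at $\ell$ is as follows.

\begin{center}
\begin{tabular}{|c||c|c|}
\hline
On $G_{\Q_\ell}$ & $E_b$ at most tame at $\ell$ & $E_b$ wild at $\ell$\\
\hline\hline
$\chi\ne\cyc$ & $1+(\ell-1)x^m$ & $1-x^m$\\
\hline
$\chi=\cyc$ & $1+(\ell-1)x^2+\ell\,\omega_{E_b}(\ell)\,x^{\ell+1}$ & $1-x^2$\\
\hline
\end{tabular}
\end{center}

For $\ell=3$ we have $m=4$ if $3\nmid D$ and $m=2$ if $3\mid D$, and the second
row is the case $D\equiv6\pmod9$. This is \cite[Theorem 2.5]{CT}.

For $\ell=5$ and $\chi=\cyc$ we are counting pure quintic fields. The only
field $E$ is the cyclic quintic field of conductor $25$, and
\[
5\Phi_M(s)=(1+4x^2+20x^6)\prod_{p\ne5}\Big(1+\frac4{p^{4s}}\Big)
+4(1-x^2)\prod_{p\ne5}\Big(1+\frac{\omega_E(p)}{p^{4s}}\Big).
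\]
Here $\Disc(L_0)=5^3$. The coefficients of $5^{-6s}$, $2^{-4s}$ and
$2^{-4s}5^{-2s}$ in $\Phi_M(s)/4$ are $1$, $0$ and $1$. The two fields are
$\Q(\sqrt[5]5)$ and $\Q(\sqrt[5]2)$, of discriminants $5^9$ and $2^45^5$.

Finally, let $G_\Q$ act on $M=\F_8$ by a character of order $7$. Then
$(\Phi_M(s)-1)/7$ counts the octic fields with group $\F_8\rtimes\F_8^\times$
and resolvent $M$. We have $c_M=1$, and the factor at an odd prime is
$1+\omega_{E_b}(p)p^{-4s}$. At $2$ we have $t=1$, $e^*=2$ and
$\delta=24-2|M/N_1|-|M/N_2|$. With $x=2^{-s}$ the factor is as follows.

\begin{center}
\begin{tabular}{|c|c||c|}
\hline
$2$ in $\Q(M)$ & $2$ in $E_b$ & $Z_2(b,s)$\\
\hline\hline
inert & unramified & $1+7x^{14}$\\
\hline
inert & ramified & $1-x^{14}$\\
\hline
split & $(e,f)=(1,1)$ & $1+7x^8+14x^{12}+42x^{16}$\\
\hline
split & $(e,f)=(1,2)$ & $1+7x^8-2x^{12}-6x^{16}$\\
\hline
split & $(e,f)=(2,1)$ & $1-x^8+6x^{12}-6x^{16}$\\
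\hline
split & $(e,f)=(2,2)$ & $1-x^8-2x^{12}+2x^{16}$\\
\hline
\end{tabular}
\end{center}

\section{The natural boundary and the error term}\label{sec_analytic}
For a single Euler product, natural boundaries of this kind go back to
Estermann \cite{Es} and Kurokawa \cite{Ku}. The continuation below is by their
method; see also \cite{Al2}. Singularities might cancel in a sum of Euler
products, but our products have many zeros in common, and these survive.

\begin{proof}[Proof of Theorem \ref{thm_boundary}]
We use Proposition \ref{prop_poisson}. Let $\Omega/k$ be a finite Galois
extension which splits $M$, $M^*$ and all the $X_b$ that occur. Let $S$ consist
of the places which are infinite, ramify in $\Omega$, or divide $|M|$. The
proof of \eqref{eqn_good} applies at every $v\notin S$. It shows that
$W_v(b,s)$ is a polynomial in $q^{-s}$ with constant term $1$, whose
coefficients are fixed virtual characters of $\Gal(\Omega/k)$ evaluated at
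$\Fr_v$. Removing these coefficients one degree at a time, we obtain virtual
characters $\psi_{b,n}$ such that, for every $m$,
\[
\prod_{v}W_v(b,s)=B_{b,m}(s)\prod_{n\le m}L^S(ns,\psi_{b,n}).
\]
Here $B_{b,m}$ is an Euler product with factors holomorphic for $\Re(s)>0$,
which converges absolutely for $\Re(s)>1/(m+1)$. By Brauer's theorem this gives
the continuation.

Let $\mathcal P$ be the set of points $z/n$, where $n\geq1$ and $z$ is a zero
or pole with $0<\Re(z)\le1$ of an irreducible Artin $L$-function of $\Omega/k$.
There are $O(B\log B)$ such $z$ of height at most $B$. Hence a fixed bounded
region contains $O(\sigma^{-3})$ points of $\mathcal P$ with $\Re(s)\ge\sigma$.

If $v\notin S$ splits completely in $\Omega$, then $W_v(b,s)=g(q^{-s})$ for
\emph{every} $b$, where
\[
g(x)=\sum_{a\in M}x^{|M|(1-1/\ord a)}.
\]
The leading coefficient of $g$ is the number of elements of maximal order,
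which is at least $2$ since $|M|>2$. So $g$ has a root $x_0$ with $0<|x_0|<1$.
Every solution of $q^{-s}=x_0$ outside $\mathcal P$ is a zero of all the Euler
products, and hence of $\Phi_M$.

Fix a real number $\tau$. For each such $v$ choose a solution with
$|\Im(s)-\tau|\le\pi/\log q$; its real part is $-\log|x_0|/\log q$. By the
Chebotarev theorem, the $v$ with $B<q\le2B$ give $\gg B/\log B$ distinct
points, and only $O(\log^3B)$ of them lie in $\mathcal P$. Thus the zeros of
$\Phi_M$ accumulate at $i\tau$. Since $\Phi_M$ is not identically zero, it
cannot be meromorphic there.
\end{proof}

For Theorem \ref{thm_omega} we prove a lower bound for the mean square of
$\Phi_D$ on a vertical line, a strategy used for single Euler products in
\cite{BRS}. Again the point is to exclude cancellation between the products.

\begin{proof}[Proof of Theorem \ref{thm_omega}]
Let $E_0$ be the cubic algebra attached to $b=0$, and let $E_1,\dots,E_m$ be
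the distinct cubic fields attached to the other $b\in\LL(M)$. Let $\rho_j$ be
the two-dimensional representation with
$L_j(s):=L(s,\rho_j)=\zeta_{E_j}(s)/\zeta(s)$. For $p\nmid3D$ put
$\omega_j(p)=\omega_{E_j}(p)\in\{2,0,-1\}$. Checking the three cases gives
\[
(1+\omega_j(p)x)\det(1-\rho_j(\Fr_p)x)=1-(1+\omega_j(p))x^2+\omega_j(p)x^3.
\]
Therefore
\begin{equation}\label{eqn_fact}
\Phi_D(s)=\sum_{j=0}^m\frac{L_j(s)L_j(3s)}{\zeta_{E_j}(2s)}B_j(s),
\end{equation}
where each $B_j$ is a nonzero multiple of an Euler product which converges
absolutely for $\Re(s)>1/4$. From now on $s=\sigma+it$, and $T$ is a large real
number.

Under GRH, the only possible poles of \eqref{eqn_fact} with $\sigma>1/4$ are
$1$ and $1/3$. For $1/4<\theta<1/3$ we also have
$\Phi_D(s)\ll|t|^{1-2\theta+\varepsilon}$ when $\sigma\ge\theta$ and $|t|\ge1$.
So $\Phi_D(s)/s$, less its principal parts at these poles, lies in the Hardy
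space of the half-plane $\sigma>\theta$. The convergence of \eqref{eqn_ms}
follows by Plancherel's theorem.

We now drop GRH, and suppose that \eqref{eqn_ms} converges for some
$\theta<1/4$. Put
\[
V(\sigma,T)=\int_T^{2T}|\Phi_D(\sigma+it)|^2\,dt.
\]
The Mellin transform of $N_D-Q$ is $\Phi_D(s)/s$ less a rational function
vanishing at infinity. After increasing $\theta$ within $(0,1/4)$, we find that
$\Phi_D$ has finitely many poles and polynomial growth in $\sigma\ge\theta$,
and that $V(\theta,T)\ll T^2$. For $\sigma>1/2$ we have $V(\sigma,T)\ll T$, by
\eqref{eqn_fact} and the mean square theorem for $L$-functions of degree $2$
\cite{Po}. By convexity of mean values \cite[\S7.8]{Ti}, for every small fixed
$\eta>0$ we obtain
\begin{equation}\label{eqn_upper}
V(\tfrac12-\eta,T)\ll T^{1+\eta/(1/2-\theta)+\varepsilon}=o(T^{1+4\eta}).
\end{equation}
We show that this is false.

Let $\T=\prod_pS^1$, with its Haar probability measure. For $a\in\{1,2\}$, say
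that $f(t)$ has \emph{model} $\tilde f\in L^a(\T)$ if there are trigonometric
polynomials $g_n\to\tilde f$ in $L^a(\T)$ with
\[
\lim_{n\to\infty}\limsup_{T\to\infty}\frac1T\int_T^{2T}
\big|f(t)-g_n\big((p^{-it})_p\big)\big|^a\,dt=0.
\]
By the Kronecker--Weyl theorem, the mean of $|f|^a$ over $[T,2T]$ then tends to
$\int_\T|\tilde f|^a$. By the Cauchy--Schwarz inequality, a product of two
functions with models in $L^2$ has the product of the models as a model in
$L^1$.

The classical mean square theorems (\cite{Po}, \cite[\S7.9]{Ti}) give a model
in $L^2$ for $L_j$ on every line to the right of $1/2$, and for any fixed
product of Dedekind zeta functions on every line close enough to $1$. The model
is obtained by replacing $p^{-it}$ with $z_p$ in the Euler product. By
Kolmogorov's theorem on series of independent random variables, the resulting
product converges to a nonzero value almost everywhere.

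Put $A(s)=\prod_j\zeta_{E_j}(2s)$ and $\sigma=1/2-\eta$, where $\eta<1/6$ is
small in terms of $D$. All the $E_j$ have the same signature. The functional
equations therefore read
\[
L_j(s)=|\Disc E_j|^{1/2-s}\gamma(s)L_j(1-s)
\]
with the same $\gamma$, and $|\gamma(\sigma+it)|\asymp t^{2\eta}$. By
\eqref{eqn_fact}, the function $\Psi(t)=A(s)\Phi_D(s)/\gamma(s)$ equals
\[
\sum_jL_j(1-s)\cdot\frac{A(s)}{\zeta_{E_j}(2s)}\cdot
|\Disc E_j|^{1/2-s}L_j(3s)B_j(s).
\]
In each term the first two factors have models in $L^2$, and the rest is an
absolutely convergent Dirichlet series. So $\Psi$ has a model
$\widetilde\Psi=\sum_j\prod_pf_{j,p}(z_p)$ in $L^1$, in which each product is
nonzero almost everywhere. For $p\nmid6D$ and $x=z_pp^{-\sigma}$,
\[
f_{j,p}=A_p(x)\,\frac{(1+\omega_j(p)x)\det(1-\rho_j(\Fr_p)x)}
{\det\big(1-\rho_j(\Fr_p)/(px)\big)},
\]
where $A_p$ is the Euler factor of $A$. The poles of the fraction are the
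eigenvalues of $\rho_j(\Fr_p)$ divided by $p$. Hence $f_{j,p}$ and $f_{0,p}$
are not proportional if $\omega_j(p)\ne\omega_0(p)$.

For $1\leq j\leq m$ choose distinct primes $p_j\nmid6D$ with $p_j$ inert in
$E_j$. Then $\omega_j(p_j)=-1\ne\omega_0(p_j)$, so there is a continuous
function $\phi_j$ on $S^1$ with $\int\phi_jf_{j,p_j}=0$ and
$\int\phi_jf_{0,p_j}=1$. Integrate $\widetilde\Psi$ against
$\prod_j\phi_j(z_{p_j})$ in the variables $z_{p_1},\dots,z_{p_m}$. The terms
with $j\ge1$ vanish. What remains is the product of the $f_{0,p}$ over the
other primes, which is nonzero almost everywhere. Thus $\widetilde\Psi\ne0$,
and
\[
T\ll\int_T^{2T}|\Psi(t)|\,dt
\ll T^{-2\eta}\,V(\sigma,T)^{1/2}\Big(\int_T^{2T}|A(s)|^2\,dt\Big)^{1/2}
\ll T^{1/2-2\eta}\,V(\sigma,T)^{1/2}.
\]
So $V(\sigma,T)\gg T^{1+4\eta}$, contradicting \eqref{eqn_upper}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al1} B.~Alberts, \emph{Statistics of the first Galois cohomology
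group: a refinement of Malle's conjecture}, arXiv:1907.06289.

\bibitem{Al2} B.~Alberts, \emph{Power savings for counting (twisted) abelian
extensions of number fields}, arXiv:2402.03475.

\bibitem{AO} B.~Alberts and E.~O'Dorney, \emph{Harmonic analysis and statistics
of the first Galois cohomology group}, Res. Math. Sci. \textbf{8} (2021);
corrected version, arXiv:2102.11223.

\bibitem{BRS} R.~Balasubramanian, K.~Ramachandra and M.~V.~Subbarao, \emph{On
the error function in the asymptotic formula for the counting function of
$k$-full numbers}, Acta Arith. \textbf{50} (1988).

\bibitem{Co} H.~Cohen, \emph{Advanced topics in computational number theory},
Springer, 2000.

\bibitem{CDO} H.~Cohen, F.~Diaz y Diaz and M.~Olivier, \emph{On the density of
discriminants of cyclic extensions of prime degree}, J. Reine Angew. Math.
\textbf{550} (2002).

\bibitem{CM} H.~Cohen and A.~Morra, \emph{Counting cubic extensions with given
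quadratic resolvent}, J. Algebra \textbf{325} (2011).

\bibitem{CT} H.~Cohen and F.~Thorne, \emph{Dirichlet series associated to cubic
fields with given quadratic resolvent}, arXiv:1301.3563.

\bibitem{CT4} H.~Cohen and F.~Thorne, \emph{Dirichlet series associated to
quartic fields with given resolvent}, arXiv:1302.5728.

\bibitem{CTl} H.~Cohen and F.~Thorne, \emph{On $D_\ell$-extensions of odd prime
degree $\ell$}, arXiv:1609.09153.

\bibitem{Da} C.~S.~Dalawat, \emph{Serre's ``formule de masse'' in prime
degree}, Monatsh. Math. \textbf{166} (2012).

\bibitem{DDM} I.~Del Corso, R.~Dvornicich and M.~Monge, \emph{On wild
extensions of a $p$-adic field}, J. Number Theory \textbf{174} (2017).

\bibitem{Es} T.~Estermann, \emph{On certain functions represented by Dirichlet
series}, Proc. London Math. Soc. \textbf{27} (1928).

\bibitem{FV} I.~Fesenko and S.~Vostokov, \emph{Local fields and their
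extensions}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem{Gu} F.~Gundlach, \emph{Multivariate counting of wild abelian
extensions}, arXiv:2607.27364.

\bibitem{KM} J.~Kl\"uners and R.~M\"uller, \emph{Counting Frobenius extensions
over local function fields}, arXiv:2604.02152.

\bibitem{Ku} N.~Kurokawa, \emph{On the meromorphy of Euler products I, II},
Proc. London Math. Soc. \textbf{53} (1986).

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of
number fields}, 2nd ed., Springer, 2008.

\bibitem{OD} E.~O'Dorney, \emph{Reflection theorems for number rings}, Ph.D.
thesis, Princeton University, 2021.

\bibitem{Pa} C.~Pagano, \emph{Jump sets in local fields}, J. Algebra
\textbf{593} (2022).

\bibitem{Po} H.~S.~A.~Potter, \emph{The mean values of certain Dirichlet series
I}, Proc. London Math. Soc. \textbf{46} (1940).

\bibitem{Se} J.-P.~Serre, \emph{Local fields}, Springer, 1979.

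\bibitem{Se2} J.-P.~Serre, \emph{Linear representations of finite groups},
Springer, 1977.

\bibitem{ST} A.~Shankar and F.~Thorne, \emph{On the asymptotics of cubic fields
ordered by general invariants}, arXiv:2207.06514.

\bibitem{Ti} E.~C.~Titchmarsh, \emph{The theory of the Riemann zeta-function},
2nd ed., Oxford, 1986.

\bibitem{Wr} D.~Wright, \emph{Distribution of discriminants of abelian
extensions}, Proc. London Math. Soc. \textbf{58} (1989).

\end{thebibliography}
\end{document}
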